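\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\wG}{\widetilde G}

\title{Upper and Lower Bounds for Thomassen's Conjecture\\ on Spanning Bipartite Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A conjecture of Thomassen from 1989 states that connectivity large enough in terms of $k$ forces a spanning, bipartite $k$-connected subgraph. We show that for graphs on $n$ vertices, connectivity $(4+\eps)k+O(\eps^{-4}\log n)$ is enough. We also show that connectivity $3k-5$ is not enough in general, so the problem has a different answer from its edge version. Along the way we find the optimal constant in the theorem that random vertex sampling preserves connectivity.
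\end{abstract}

\section{Introduction}

A classical observation of Erd\H{o}s is that a largest edge-cut of a graph contains at least half of the edges at every vertex, since otherwise some vertex could profitably change sides. As Thomassen pointed out, whole sets of vertices can change sides in the same way. Hence edge-connectivity $2k-1$ guarantees a spanning, bipartite subgraph with edge-connectivity at least $k$.

No such argument is known for vertex-connectivity. Call $X\subseteq V(G)$ a \emph{separating set} if $G-X$ is disconnected. A graph is \emph{$k$-connected} if it has more than $k$ vertices and no separating set of size less than $k$, and $\kappa(G)$ is the largest $k$ for which $G$ is $k$-connected. Thomassen \cite{T89} proposed the following.

\begin{conj}\label{conj}
For every $k$ there is an integer $f(k)$ such that every graph $G$ with $\kappa(G)\ge f(k)$ has a spanning, bipartite subgraph $H$ with $\kappa(H)\ge k$.
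\end{conj}

Write $f(k,n)$ for the least connectivity which suffices for graphs on $n$ vertices. Delcourt and Ferber \cite{DF} proved $f(k,n)\le 10^{10}k^3\log n$. Yuster \cite{Y} lowered this to $22k^2\log_2 n$, and Gutin, Hao and Zhou \cite{GHZ} to $O(k\log(n/k))$. Most recently, Christoph, Hunter and Sudakov \cite{CHS} showed that a graph of connectivity $K=\omega(\log n)$ has a spanning, bipartite subgraph of connectivity $\Omega(K)$. Our main result replaces $\Omega(K)$ by $(1/4-o(1))K$.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that the following holds for all $k\ge1$ and $0<\eps\le 1$. If $G$ is a graph on $n$ vertices with
$$\kappa(G)\ge (4+\eps)k+C\eps^{-4}\log n,$$
then $G$ has a spanning, bipartite subgraph $H$ with $\kappa(H)\ge k$.
\end{thm}

Thus $f(k,n)\le(4+o(1))k$ whenever $k=\omega(\log n)$. For $n\ge 4k$ this is within a factor $2+o(1)$ of the truth. Indeed, attach $K_{2k-3}$ to a larger clique by a matching of size $2k-3$. The resulting graph is $(2k-3)$-connected, but each of its spanning, bipartite subgraphs has a vertex of degree less than $k$.

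One might guess that $f(k)=2k-1$, as for edge-connectivity. This is correct for $k=1$ and for $k=2$ (see \cite{Y}). Our second result shows that it is wrong for every $k\ge3$, and that the coefficient $4$ in Theorem \ref{thm:upper} is at most $4/3$ times the coefficient in any linear bound for Conjecture \ref{conj}.

\begin{thm}\label{thm:lower}
For every $k\ge3$ there is $n_0=2^{O(k)}$ such that for all $n\ge n_0$,
$$f(k,n)\ge\begin{cases}3k-3&\text{if $k$ is odd,}\\ 3k-4&\text{if $k$ is even.}\end{cases}$$
\end{thm}

The proof of Theorem \ref{thm:upper} passes through a result on random induced subgraphs. Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGGHK} proved that keeping each vertex of a $K$-connected graph with probability $p$ typically leaves an $\Omega(p^2K)$-connected graph, provided that $p^2K$ is large compared with $\log n$. Another proof appears in \cite{CHS}. Two cliques joined by a matching show that $(1+o(1))p^2K$ is the most one can hope for (see \cite{CGK}), and we show that this value is attained.

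\begin{thm}\label{thm:sample}
There is an absolute constant $c_1$ such that the following holds for all $0<\eps<1$. Let $G$ be a $K$-connected graph on $n$ vertices, and let $S$ contain each vertex independently with probability $p$, where $p^2K\ge c_1\eps^{-5}\log n$. Then $\kappa(G[S])\ge(1-\eps)p^2K$ with probability at least $1-\exp(-\eps^2p^2K/50)$.
\end{thm}

We do not settle Conjecture \ref{conj}. For fixed $k$ our upper bound, like the earlier ones, has order $\log n$. No effort has been made to optimize the powers of $\eps$.

\section{Preliminary Tools}

This section collects the three ingredients of the upper bound. Logarithms are natural unless a base is shown. For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. A \emph{separation} is a partition $(A,X,B)$ of the vertex set in which $A$ and $B$ are nonempty and no edge joins $A$ to $B$. We use freely that a $k$-connected graph stays $k$-connected when a new vertex with at least $k$ neighbors is added.

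\subsection{A Tail Bound}

Our random sets are formed by independent choices in \emph{cells} of one or two vertices. The following form of Chernoff's bound handles this. The argument is standard; see Janson \cite{J}.

\begin{lem}\label{lem:tail}
Let a set $V$ be partitioned into cells of size at most $2$, and let $S\subseteq V$ be a random set whose intersections with the cells are mutually independent. Let $Q_1,\dots,Q_r\subseteq V$ be disjoint sets of size at most $2$, and let $\xi$ count those contained in $S$. If $\mathbb E\xi\ge\mu>0$ and $0<\delta\le1$, then
$$\Pr\big(\xi\le(1-\delta)\mu\big)\le \exp(-\delta^2\mu/6).$$
\end{lem}

\begin{proof}
Each $Q_j$ shares a cell with at most two of the others. By greedy coloring we can write $\xi=\xi_1+\xi_2+\xi_3$, where each $\xi_i$ is a sum of independent indicators. H\"older's inequality gives
$$\mathbb E e^{-\delta\xi/3}\le\prod_{i=1}^3\big(\mathbb Ee^{-\delta\xi_i}\big)^{1/3}\le\exp\big(-(1-e^{-\delta})\mu/3\big).$$
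Now apply Markov's inequality and $1-e^{-\delta}\ge\delta-\delta^2/2$.
\end{proof}

\subsection{The Bipartite Double Cover}

The \emph{double cover} $\wG$ of $G$ has vertex set $V(G)\times\{0,1\}$, with $(u,i)$ adjacent to $(v,1-i)$ whenever $uv\in E(G)$. We call $(v,0)$ and $(v,1)$ the \emph{lifts} of $v$. For a coloring $\sigma:V(G)\to\{0,1\}$, the vertices $(v,\sigma(v))$ induce in $\wG$ a copy of the spanning subgraph of $G$ formed by the bichromatic edges. So our task is to select one lift of each vertex in such a way that the selected vertices induce a highly connected graph.

We will select at random when $\wG$ is as highly connected as $G$. The next lemma disposes of the other case.

\begin{lem}\label{lem:cover}
Let $G$ be $K$-connected, where $K\ge4k$. If $\wG$ is not $K$-connected, then $G$ has a spanning, bipartite $k$-connected subgraph.
\end{lem}

\begin{proof}
We first show that $G$ is almost bipartite. Let $T$ be a separating set of $\wG$ with $|T|<K$. Let $Y$, $P$ and $R$ be the sets of vertices of $G$ having two, one and no lifts in $T$, respectively, so that $2|Y|+|P|<K$.

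Since $|Y\cup P|<K$, the graph $G[R]$ is connected and every vertex of $G$ has a neighbor in $R$. Hence every component of $\wG-T$ meets $R\times\{0,1\}$, and the double cover of $G[R]$ is disconnected. It follows that $G[R]$ has a proper $2$-coloring $\sigma$, and that the two components of its double cover lie in different components of $\wG-T$. No vertex of $P$ has neighbors of both colors in $R$, because its lift outside $T$ would join these two components. Thus $\sigma$ extends to a coloring of $G':=G-Y$ in which every monochromatic edge has both ends in $P$.

Put $K'=K-|Y|$ and $g=K'-|P|$. Then $G'$ is $K'$-connected and $g>|Y|$, so
\begin{equation}\label{eq:K}
K'>2k\qquad\text{and}\qquad K'>4k-g.
\end{equation}
The two ends of an edge of $G[R]$ have disjoint neighborhoods in $G'$, so $|V(G')|\ge2K'$.

Next we repair the vertices with few bichromatic edges. For $F\subseteq P$, let $e(F)$ be the number of bichromatic edges of $G'$ after the colors in $F$ are switched. Choose $F$ to maximize $e(F)-(K'-2k)|F|$, and let $H$ be the resulting spanning, bipartite subgraph of $G'$.

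Every vertex of $P$ has at least $g$ neighbors in $R$. Therefore
$$(K'-2k)|F|\le e(F)-e(\emptyset)\le |F|\,(|P|-|F|)-g|F|,$$
which gives
\begin{equation}\label{eq:F}
F=\emptyset\qquad\text{or}\qquad |F|\le 2k-2g.
\end{equation}
Switching one more vertex $v$ changes the number of bichromatic edges by $d_{G'}(v)-2d_H(v)\ge K'-2d_H(v)$. So the choice of $F$ yields
$$d_H(v)\ge k\ \text{ for }v\in P\setminus F,\qquad d_H(v)\ge K'-k\ \text{ for }v\in F.$$
For $v\in R$ we have $d_H(v)\ge K'-|F|\ge k$ by \eqref{eq:K} and \eqref{eq:F}. In particular, $H$ has minimum degree at least $k$.

Suppose that $H$ has a separation $(A,X,B)$ with $|X|<k$. There are two cases.

\medskip
\textbf{Case 1:} one side, say $A$, is contained in $P$. All edges of $G'$ from $A\setminus F$ to $R$ belong to $H$, so $N_{G'}[A\setminus F]\subseteq P\cup X$. This is a proper subset of $V(G')$, because $|P\cup X|<2K'$. As $G'$ is $K'$-connected, either $A\setminus F$ is empty or
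$$|A\setminus F|\le|P|+|X|-K'<k-g.$$
Every $u\in A$ has an $H$-neighbor $v\in A$, and since $H$ is bipartite,
$$d_H(u)+d_H(v)\le|A|+|X|.$$
If $A\cap F=\emptyset$, this reads $2k\le|A|+|X|<2k$, which is absurd. Otherwise $g<k$ by \eqref{eq:F}, and taking $u\in A\cap F$ we obtain
$$K'\le|A|+|X|\le(2k-2g)+(k-g)+k=4k-3g,$$
contrary to \eqref{eq:K}.

\medskip
\textbf{Case 2:} both $A$ and $B$ meet $R$. By symmetry, assume that $A$ contains at most half of $P\setminus F$. Every edge of $G'$ at a vertex of $R$ either ends in $F$ or belongs to $H$. Hence $X\cup F\cup(A\cap P)$ separates $A\cap R$ from $B\cap R$ in $G'$, and so
$$K'<k+\frac{|P|+|F|}2=k+\frac{K'-g+|F|}{2}.$$
That is, $K'<2k-g+|F|$. Under either alternative in \eqref{eq:F}, this contradicts \eqref{eq:K}.

\medskip
Thus $H$ is $k$-connected. Each vertex of $Y$ has at least $K'>2k$ neighbors in $G'$, and hence at least $k$ in one color class of $H$. Adding it to the other class completes the proof.
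\end{proof}

\subsection{Main Technical Lemma}\label{sec:main}

Let $\Gamma$ be a graph on $n\ge2$ vertices. There are too many possible separations of a random induced subgraph $\Gamma[S]$ for a direct union bound. We show that a small separating set leaves a trace in a short list of vertex sets, and that this list can be computed from a sparse random part of $S$.

Let $D\subseteq V(\Gamma)$ be nonempty and let $b\notin N[D]$. A \emph{$(D,b)$-connector} is either
\begin{enumerate}[$(i)$]
\item a set $\{x\}$ with $x\in N(D)\cap N(b)$, or
\item an edge $\{x,y\}$ with $x\in N(D)$ and $y\notin N[D]$.
\end{enumerate}

\begin{lem}\label{lem:path}
Every path from a vertex of $D$ to $b$ contains a $(D,b)$-connector among its internal vertices.
\end{lem}

\begin{proof}
Let $x$ be the last vertex of the path in $N[D]$, and let $y$ be the next one. Then $x\in N(D)$. Take $\{x\}$ if $y=b$, and $\{x,y\}$ otherwise.
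\end{proof}

Given $0<\eta\le1/10$, set
$$m=\lceil32\log n\rceil\qquad\text{and}\qquad d=\lceil m/\eta^2\rceil.$$
A \emph{random time} equals $0$ with probability $\eta$, equals each of $1,\dots,m$ with probability $\eta/m$, and equals $\infty$ with probability $1-2\eta$. Give the vertices $v$ of a set $S\subseteq V(\Gamma)$ independent random times $t(v)$, and let
$$W_i=\{v\in S:t(v)\le i\}\qquad(0\le i\le m).$$
A \emph{candidate} is a one-vertex subset of $V(\Gamma)$ or the vertex set of a component of some $\Gamma[W_i]$. There are at most $(m+2)n$ candidates, and they are determined by $W_0,\dots,W_m$. For a real number $\ell>0$, an \emph{$\ell$-witness} is a pair $(D,b)$ such that $D$ is a candidate, $b\notin N[D]$, and every family of disjoint $(D,b)$-connectors contained in $S$ has fewer than $\ell+d$ members.

The proof of the next lemma uses the thinning--sprinkling technique of Christoph, Hunter and Sudakov. In particular, the growth of components in rounds and the doubling argument are theirs \cite[Sections 2 and 3]{CHS}. We use the technique differently: we thin at a very low rate, and count connectors in the whole of $S$ rather than in the thinned set. This is what avoids the loss of a constant factor.

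\begin{lem}\label{lem:main}
Let $S\subseteq V(\Gamma)$ be fixed. If $\Gamma[S]$ has a separating set of size less than $\ell$, then an $\ell$-witness exists with probability at least $\frac12e^{-3\eta\ell}$.
\end{lem}

\begin{proof}
Let $(A,X,B)$ be a separation of $\Gamma[S]$ with $|X|<\ell$. Put $J=\Gamma[A]$ and $J_i=\Gamma[A\cap W_i]$. Call a nonempty set $D\subseteq A$ \emph{stuck} if $J$ has no matching of size $d$ between $N_J(D)$ and $A\setminus N_J[D]$. Let $\mathcal S$ be the event that some single vertex of $A$, or some component of some $J_i$, is stuck. We claim that $\Pr(\mathcal S)\ge1/2$.

We may assume that no single vertex is stuck. Then $|A|\ge2d$, so $A\cap W_0$ is empty with probability at most $e^{-2\eta d}\le1/8$.

Fix $u\in A$, condition on $t(u)=0$, and let $D_i(u)$ be the vertex set of the component of $u$ in $J_i$. For $0\le i<m$, say that round $i+1$ is \emph{good for $u$} if $D_i(u)$ is stuck or $D_{i+1}(u)$ contains more vertices of $W_0$ than $D_i(u)$ does. Condition further on $D_i(u)=D$ and on the times of the vertices of $D$. This determines the outcomes of rounds $1,\dots,i$. It tells us only that $t(x)>i$ for $x\in N_J(D)$, and it tells us nothing about the vertices outside $N_J[D]$.

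If $D$ is not stuck, take a matching $x_1y_1,\dots,x_dy_d$ with $x_j\in N_J(D)$ and $y_j\in A\setminus N_J[D]$. The $d$ events
$$t(x_j)=i+1\quad\text{and}\quad t(y_j)=0$$
are conditionally independent, each has probability at least $\eta^2/m$, and each makes the round good. Thus, whatever the past, a round is good with probability at least $1-e^{-1}>1/2$.

The number of rounds which are good for $u$ therefore stochastically dominates $\mathrm{Bin}(m,1/2)$. By Chernoff's bound (see \cite{AS}), it is at most $m/4$ with probability at most $e^{-m/8}\le n^{-4}$. So with probability at least $1-1/8-n^{-3}\ge1/2$, the set $A\cap W_0$ is nonempty and each of its vertices has more than $m/4>\log_2n$ good rounds.

Suppose this happens. Let $D_m$ be a component of $J_m$ meeting $W_0$. For $i=m-1,\dots,0$, among the components of $J_i$ which lie in $D_{i+1}$ and meet $W_0$, let $D_i$ be one with the fewest vertices of $W_0$. For $u\in D_0$ we then have $D_i(u)=D_i$ for all $i$. Whenever $|D_i\cap W_0|$ increases it at least doubles, so it increases in at most $\log_2n$ rounds. Hence some $D_i$ is stuck, which proves the claim.

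The event $X\cap W_m=\emptyset$ is independent of $\mathcal S$ and has probability $(1-2\eta)^{|X|}\ge e^{-3\eta\ell}$. Assume that both events hold. Then the components of $J_i$ are components of $\Gamma[W_i]$, so there is a stuck candidate $D\subseteq A$. Take any $b\in B$, and consider a family of disjoint $(D,b)$-connectors contained in $S$. Fewer than $\ell$ of them meet $X$. Each of the others lies in $A$, and so is of type $(ii)$, as $b$ has no neighbor in $A$. These form a matching between $N_J(D)$ and $A\setminus N_J[D]$, so there are fewer than $d$ of them. Thus $(D,b)$ is an $\ell$-witness.
\end{proof}

\section{Highly Connected Graphs}

We now apply Lemma \ref{lem:main} twice. The first application keeps or discards whole cells, and contains Theorem \ref{thm:sample} as the case in which all cells are single vertices.

\begin{lem}\label{lem:cells}
There is an absolute constant $c_1$ such that the following holds for all $0<\eps<1$. Let $\Gamma$ be a $K$-connected graph whose $n$ vertices are partitioned into cells of size at most $2$. Keep each cell independently with probability $p$, where $p^2K\ge c_1\eps^{-5}\log n$, and let $S$ be the union of the kept cells. Then with probability at least $1-\exp(-\eps^2p^2K/50)$,
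\begin{enumerate}[$(a)$]
\item every vertex of $\Gamma$ has at least $(1-\eps)p^2K$ neighbors in $S$, and
\item $\kappa(\Gamma[S])\ge(1-\eps)p^2K$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=p^2K$, and set
$$\ell=(1-\eps)M,\qquad \mu=(1-\eps/4)M,\qquad \eta=10^{-4}\eps^2.$$
Let $m$ and $d$ be as in Section \ref{sec:main}. Since $d=O(\eps^{-4}\log n)$, for large $c_1$ we have $d\le\eps M/4$, and hence
\begin{equation}\label{eq:gap}
\ell+d\le(1-\eps/2)\mu.
\end{equation}
By Lemma \ref{lem:tail}, $(a)$ fails with probability at most $n\exp(-\eps^2M/6)$. Let $\mathcal B$ be the event that $\Gamma[S]$ has a separating set of size less than $\ell$. If $(a)$ holds and $\mathcal B$ does not, then $(b)$ holds.

Choose $S$, and then give its vertices random times. Let $\mathcal W$ be the event that there is an $\ell$-witness. By Lemma \ref{lem:main},
\begin{equation}\label{eq:thin}
\Pr(\mathcal B)\le2e^{3\eta\ell}\Pr(\mathcal W).
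\end{equation}

To bound $\Pr(\mathcal W)$, we reveal $W_0,\dots,W_m$ first. This fixes the candidates, and the cells remain independent. A cell meeting $W_m$ is certainly kept. Any other cell, of size $s\le2$ say, is kept with conditional probability
$$\frac{p(1-2\eta)^s}{p(1-2\eta)^s+1-p}\ge p(1-4\eta).$$
Fix a candidate $D$ and a vertex $b\notin N[D]$. By Menger's theorem and Lemma \ref{lem:path}, we can fix $K$ disjoint $(D,b)$-connectors in $\Gamma$. The conditional expectation of the number of them contained in $S$ is at least $(1-8\eta)M\ge\mu$. By \eqref{eq:gap} and Lemma \ref{lem:tail}, the pair $(D,b)$ is an $\ell$-witness with conditional probability at most $\exp(-\eps^2\mu/24)\le\exp(-\eps^2M/32)$.

There are at most $(m+2)n^2$ such pairs. By \eqref{eq:thin}, the probability that $(a)$ or $(b)$ fails is at most
$$n\exp(-\eps^2M/6)+2(m+2)n^2\exp(3\eta M-\eps^2M/32).$$
This is at most $\exp(-\eps^2M/50)$ when $c_1$ is large.
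\end{proof}

The second application selects one vertex from each cell. There is now an extra difficulty: revealing that a vertex is selected also reveals that its partner is not, and the connectors of a candidate might use many such partners. Lemma \ref{lem:cells} lets us route the connectors around all of the revealed cells.

\begin{lem}\label{lem:transversal}
There is an absolute constant $c_2$ such that the following holds for all $0<\eps<1$. Let $\Gamma$ be a $K$-connected graph on $n$ vertices, where $K\ge c_2\eps^{-5}\log n$, and let $V(\Gamma)$ be partitioned into cells, each consisting of two nonadjacent vertices. Let $S$ contain one vertex from each cell, chosen uniformly and independently. Then $\kappa(\Gamma[S])\ge(1-\eps)K/4$ with probability at least $1/2$.
\end{lem}

\begin{proof}
Put $M=K/4$, and define $\ell$, $\mu$, $\eta$, $m$, $d$, $\mathcal B$ and $\mathcal W$ as in the previous proof. For large $c_2$, both \eqref{eq:gap} and \eqref{eq:thin} hold as before. Since $|S|=n/2>K/2\ge\ell+1$, it is enough to show that $\Pr(\mathcal B)\le1/2$.

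We may generate the times by giving each cell a random time, independently of $S$, and passing it to the selected vertex. Let $U$ be the union of the cells with time $\infty$. Each cell lies in $U$ independently with probability $p=1-2\eta$. Put $K'=(1-\eps/4)K$, and note that $K'\le(1-\eps/8)p^2K$. Let $\mathcal E$ be the event that $\kappa(\Gamma[U])\ge K'$ and every vertex of $\Gamma$ has at least $K'$ neighbors in $U$. For large $c_2$, Lemma \ref{lem:cells} applies with $\eps/8$ in place of $\eps$, and shows that $\mathcal E$ fails with probability at most
$$\exp(-\eps^2p^2K/3200)\le\exp(-\eps^2K/4000).$$

Reveal the times of all cells together with $S\setminus U$, and suppose that $\mathcal E$ holds. The candidates are now fixed, while the choices in the cells inside $U$ are still uniform and independent. Fix a candidate $D$, a vertex $a\in D$ and a vertex $b\notin N[D]$. The graph $\Gamma[U\cup\{a,b\}]$ has connectivity at least $K'$. By Menger's theorem and Lemma \ref{lem:path}, we can fix at least $K'$ disjoint $(D,b)$-connectors inside $U$.

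No edge lies within a cell, so each of these connectors is contained in $S$ with probability at least $1/4$. As $K'/4=\mu$, Lemma \ref{lem:tail} and \eqref{eq:gap} show that $(D,b)$ is an $\ell$-witness with conditional probability at most $\exp(-\eps^2M/32)=\exp(-\eps^2K/128)$. By \eqref{eq:thin},
$$\Pr(\mathcal B)\le2\exp(3\eta K/4)\Big(\exp(-\eps^2K/4000)+(m+2)n^2\exp(-\eps^2K/128)\Big).$$
Since $\eta=10^{-4}\eps^2$, this is at most $1/2$ when $c_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $C=1250c_2$ and let $K=\kappa(G)$. Since $K\ge4k$, by Lemma \ref{lem:cover} we may assume that $\wG$ is $K$-connected. Define $\delta$ by
$$K=c_2\delta^{-5}\log(2n),$$
and note that $0<\delta<1$. Apply Lemma \ref{lem:transversal} to $\wG$, with $\delta$ in place of $\eps$ and with the two lifts of each vertex forming a cell. We obtain a spanning, bipartite subgraph $H$ of $G$ with $\kappa(H)\ge(1-\delta)K/4$.

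If $\delta\le\eps/5$, then $(1-\delta)K\ge(1-\eps/5)(4+\eps)k\ge4k$. If $\delta>\eps/5$, then
$$\delta K=c_2\delta^{-4}\log(2n)\le C\eps^{-4}\log n,$$
and again $(1-\delta)K\ge4k$. In both cases $\kappa(H)\ge k$.
\end{proof}

\section{The Lower Bound}

Our construction attaches many gadgets to a clique. Each gadget has a large bipartite part, which can be properly colored in two ways. In a suitably chosen gadget, one way leaves only $k-1$ vertices of attachment to the clique, while the other way cannot be used even locally.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put
$$t=\lfloor(k-1)/2\rfloor,\qquad s=2t+2k-3,\qquad r=s-k+1,\qquad q=2^{k-2}.$$
We construct an $s$-connected graph $G$ with no spanning, bipartite $k$-connected subgraph. This gives $f(k,n)\ge s+1$, which is the stated bound.

Start with a clique $B$ on at least $2s-1$ vertices, and fix $B_0\subseteq B$ of size $2s-1$. For each $s$-element set $W\subseteq B_0$ we add a gadget on new vertices, as follows. Write $W=Z\cup\{w_1,\dots,w_r\}$ with $|Z|=k-1$. Take a set $Y$ of $k-2$ new vertices, list all of its subsets as $Y_1,\dots,Y_q$, and let $Y_0=\emptyset$. For $1\le i\le r$ and $0\le j\le q$, take a new copy $Q_{i,j}$ of $K_{s,s}$, called a \emph{block}, with left side $L_{i,j}$ and right side $R_{i,j}$. Arrange the blocks in the cyclic order
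$$Q_{1,0},\dots,Q_{1,q},\ Q_{2,0},\dots,Q_{2,q},\ \dots,\ Q_{r,0},\dots,Q_{r,q},$$
reading the first index modulo $r$. Add the following edges:
\begin{enumerate}[$(a)$]
\item a matching of size $t$ from the right side of each block to the left side of the next block,
\item all edges from $Z\cup Y_j$ to $L_{i,j}$ and from $Y\setminus Y_j$ to $R_{i,j}$, for all $i$ and $j$, and
\item all edges from $w_i$ to $R_{i,0}$, for all $i$.
\end{enumerate}
If $B=B_0$, then $G$ has $2^{O(k)}$ vertices. Every larger order is obtained by enlarging $B$.

To see that $G$ is $s$-connected, delete a set $X$ of fewer than $s$ vertices and consider one gadget. Both sides of every block retain a vertex, so every block remains connected. If some vertex of $Y\cup Z$ survives, it joins all of the blocks. Otherwise $X$ has fewer than $s-(2k-3)=2t$ vertices outside $Y\cup Z$. The matchings in $(a)$ are pairwise vertex-disjoint, so at most one of them is destroyed, and again all of the blocks lie in one component. This component contains $Y\setminus X$ and the nonempty set $W\setminus X$, and hence contains the clique $B\setminus X$. Thus $G-X$ is connected.

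Now color $V(G)$ red and blue, and suppose that the spanning subgraph $H$ formed by the bichromatic edges is $k$-connected. Since $|B|\ge k$,
\begin{equation}\label{eq:nbrs}
|N_H(A)|\ge k\quad\text{for every nonempty }A\subseteq V(G)\setminus B.
\end{equation}
Some $s$-element set $W\subseteq B_0$ is monochromatic, say red, and we work in its gadget. Call a vertex of a block \emph{reversed} if it is red and on a left side, or blue and on a right side. Every edge within or between blocks joins a left side to a right side, so in $H$ a reversed vertex is not adjacent to any non-reversed block vertex. It also has no $H$-neighbor in $Z$.

Choose $j\ge1$ so that $Y_j$ is the set of red vertices of $Y$. By $(b)$, the reversed vertices of $Q_{i,j}$ have no $H$-neighbor in $Y$. So the only edges of $H$ leaving this set of vertices belong to the two matchings at $Q_{i,j}$, and there are at most $2t<k$ of those. By \eqref{eq:nbrs}, none of $Q_{1,j},\dots,Q_{r,j}$ contains a reversed vertex.

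Next, let $A_i$ be the set of reversed vertices in the blocks which come strictly between $Q_{i,j}$ and $Q_{i+1,j}$. By the previous paragraph, $N_H(A_i)\subseteq Y\cup\{w_{i+1}\}$, a set of size $k-1$. So $A_i=\emptyset$ by \eqref{eq:nbrs}.

Hence the gadget has no reversed vertex at all. Its right sides are therefore red, and none of the edges in $(c)$ belongs to $H$. But then the set $A$ of all new vertices of the gadget satisfies $N_H(A)\subseteq Z$, which contradicts \eqref{eq:nbrs}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{CGGHK} K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler and F. Kuhn, Tight bounds on vertex connectivity under sampling, \emph{ACM Trans. Algorithms} 13(2) (2017).

\bibitem{CGK} K. Censor-Hillel, M. Ghaffari and F. Kuhn, A new perspective on vertex connectivity, arXiv:1304.4553, 2013.

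\bibitem{CHS} M. Christoph, Z. Hunter and B. Sudakov, Thinning and sprinkling: from robust sampling to almost Hamiltonicity, arXiv:2609.30165, 2026.

\bibitem{DF} M. Delcourt and A. Ferber, On a conjecture of Thomassen, \emph{Electron. J. Combin.} 22(3) (2015), P3.2.

\bibitem{GHZ} G. Gutin, Y. Hao and Y. Zhou, An $O(k\log(n/k))$ bound on spanning bipartite connectivity, arXiv:2609.23262, 2026.

\bibitem{J} S. Janson, Large deviations for sums of partly dependent random variables, \emph{Random Structures Algorithms} 24 (2004), 234--248.

\bibitem{T89} C. Thomassen, Configurations in graphs of large minimum degree, connectivity, or chromatic number, \emph{Ann. New York Acad. Sci.} 555 (1989), 402--412.

\bibitem{Y} R. Yuster, Highly connected graphs have highly connected spanning bipartite subgraphs, \emph{Electron. J. Combin.} 31(1) (2024), P1.67.

\end{thebibliography}

\end{document}
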